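\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\begin{document}

\begin{center}
{\large\textbf{Lattice points in algebraic cross-polytopes and simplices\\
via finite differences}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $P\subset\R^d$ be the cross-polytope $\sum w_j|x_j|\le 1$, or the simplex
cut from it by the nonnegative orthant, where the weights $w_j>0$ are algebraic
and linearly independent over $\Q$. We give a short proof that
$|tP\cap\Z^d|$ differs from an explicit polynomial by $O(t^{\varepsilon})$, and
that the integrals of this difference over intervals are uniformly bounded.
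This contains the main theorems of Borda, with the sharper error term due to
Skriganov. Poisson summation is replaced by an induction on the dimension,
based on the fact that a continuous function with two incommensurable periods
is constant. Apart from Schmidt's theorem, only classical analysis in one
variable is used.
\end{abstract}

\section{Introduction}

How well can the number of lattice points in the dilates $tP$ of a polytope
$P\subset\R^d$ be described by a polynomial in $t$? For lattice polytopes and
positive integers $t$ the description is exact, by \textbf{Ehrhart's theorem}
\cite{Ehr}. For irrational polytopes the answer depends on Diophantine
approximation, as Hardy and Littlewood \cite{HL} discovered in the case of a
right triangle.

The $d$ dimensional version of their triangle is the simplex given by
$x_j\ge 0$ and $w_1x_1+\cdots+w_dx_d\le 1$. Spencer \cite{Spen} found a
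polynomial approximation with error $O(\log^{d+\varepsilon}t)$ for almost all
weights $w_j$, and Beukers \cite{Beuk} later studied the same simplex by more
elementary means. Borda \cite{Borda} considered algebraic weights which are
linearly independent over $\Q$. For both the simplex and the corresponding
cross-polytope he gave an explicit polynomial, and proved that the error is
\begin{equation}\label{borda}
O\left(t^{\frac{(d-1)(d-2)}{2d-3}+\varepsilon}\right),
\end{equation}
while its average over any interval of length at least $1$ is $O(1)$. Recently
Skriganov \cite{Skrig} improved \eqref{borda} to $O(t^{\varepsilon})$ for the
simplex, and noted that his asymptotics extend to the cross-polytope.

The proofs of Borda and Skriganov both use Fourier analysis in $d$ variables.
One computes the Fourier transform of a simplex, extracts the polynomial from a
multiple Fourier series which need not converge, and controls the error made in
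smoothing that series. What remains is a sum with small denominators, to which
Schmidt's theorem applies.

In this paper we reach the same sum without any of these steps. Increasing $t$
by $w_k$ adds to the simplex as many lattice points as there are in a simplex
of dimension $d-1$. A certain absolutely convergent series in the single
variable $t$ visibly obeys the same recursion as the integral of the counting
function. Comparing the two for $k=1$ and $k=2$ shows that they differ by a
polynomial.

\section{Main results}

\subsection{Statement of the problems}

Let $d\ge 2$ and $a_1,\dots,a_d>0$. Write $w_j=1/a_j$, $w=(w_1,\dots,w_d)$ and
$[d]=\{1,\dots,d\}$. Our standing assumption is that
\begin{equation}\label{hyp}
w_1,\dots,w_d \text{ are algebraic and linearly independent over } \Q,
\end{equation}
and the polytopes in question are
\[
C=\Big\{x\in\R^d \;\Big|\; \sum_{j=1}^d w_j|x_j|\le 1\Big\},\qquad
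S=\{x\in C \mid x_1,\dots,x_d\ge 0\}.
\]
Both counting functions can be expressed through
\[
N(t)=\left|\left\{n\in\Z^d \;\middle|\;
n_1,\dots,n_d\ge 1,\ \langle n,w\rangle\le t\right\}\right| .
\]

\begin{prop}\label{shift}
For $I\subseteq[d]$ let $w_I=\sum_{j\in I}w_j$. Then for all $t>0$
\[
|tS\cap\Z^d|=N(t+w_{[d]}),\qquad
|tC\cap\Z^d|=\sum_{I\subseteq[d]}N(t+w_I).
\]
\end{prop}

\noindent\textbf{Proof:} Consider the points $x\in\Z^d$ for which
$\{j \mid x_j\ge 0\}=I$. Put $n_j=x_j+1$ for $j\in I$, and $n_j=-x_j$
otherwise. This is a bijection onto the vectors of positive integers, and
$\langle n,w\rangle=\sum_j w_j|x_j|+w_I$. So exactly $N(t+w_I)$ of these points
lie in $tC$. Now take $I=[d]$, or sum over all $I$. \hfill$\square$

\medskip

Sections \ref{dioph} and \ref{exact} present the two ingredients of the
argument. The main theorem follows in Section \ref{mainsec}, and is discussed
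in Section \ref{concl}. All remaining proofs are in Section \ref{proofs}.

\subsection{A sum with small denominators}\label{dioph}

Let $\|x\|$ be the distance from $x$ to the nearest integer. Let
$\alpha_1,\dots,\alpha_\ell$ be real algebraic numbers with
$1,\alpha_1,\dots,\alpha_\ell$ linearly independent over $\Q$, and put
$\Pi(m)=\|m\alpha_1\|\cdots\|m\alpha_\ell\|$. By \textbf{Schmidt's theorem}
\cite{Schmidt}, for every $\varepsilon>0$ there is a constant $K$ such that
\begin{equation}\label{schmidt}
\frac{1}{\Pi(m)}\le Km^{1+\varepsilon}\qquad\text{for all integers } m\ge 1.
\end{equation}
This is the only deep result we use. It also underlies \cite{Borda} and
\cite{Skrig}.

\begin{lemma}\label{gap}
For such $\alpha_1,\dots,\alpha_\ell$ and every $\varepsilon>0$ we have
\[
\sum_{m=1}^M\frac{1}{\Pi(m)}=O\left(M^{1+\varepsilon}\log^{\ell}M\right)
\qquad (M\ge 2).
\]
Consequently $\sum_{m\ge 1}m^{-\sigma}/\Pi(m)$ converges for every $\sigma>1$.
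\end{lemma}

The lemma is known: see Huang and Liu \cite[Theorem 5]{HuLi}, who extend work
of L\^e and Vaaler \cite{LV}, and Skriganov \cite[Section 3]{Skrig}. We include
a proof. It uses the classical gap principle \cite[Ch.~2, Lemma 3.3]{KN} with
the same dyadic classes as \cite{Skrig}, but a telescoping sum saves us from
counting the elements of a class.

\subsection{An exact formula for the integral of $N$}\label{exact}

\begin{definition}\label{defG}
With $e(x)=e^{2\pi i x}$, and with an empty product equal to $1$, let
\[
G(t)=-\sum_{j=1}^d\frac{w_j}{4\pi^2}\sum_{m\in\Z\setminus\{0\}}
\frac{e(mt/w_j)}{m^2\prod_{k\ne j}\big(e(mw_k/w_j)-1\big)} .
\]
\end{definition}

\begin{thm}\label{formula}
Assume \eqref{hyp}, where $d=1$ is also allowed.
\begin{itemize}
\item[(i)] The series $G$ converges absolutely and uniformly on $\R$. For every
fixed $0\le\theta<1$ we have $G(t+h)-G(t)=O(h^{\theta})$, uniformly in $t\in\R$
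and $h>0$.
\item[(ii)] There is a polynomial $Q$ such that
\[
\int_0^t N(u)\dd u=Q(t)+G(t)\qquad\text{for all } t\ge 0 .
\]
\end{itemize}
\end{thm}

The shape of this formula is classical. It is an irrational analogue of
Sylvester's decomposition of a restricted partition function into waves, and
the terms of $G$ are the residues of $e^{st}s^{-2}\prod_j(e^{w_js}-1)^{-1}$ at
its nonzero poles. Such series belong to the Barnes zeta function approach of
\cite{HL,Spen}, and a related one is the error term in
\cite[Definition 3]{Borda}. We know \cite{Beuk} and \cite{Spen} only at second
hand, and claim no priority for the identity itself. Our point is that it can
be verified by a few lines of induction, and that the main theorem follows from
it directly. For rational polytopes, induction by finite differences was used
by Sam and Woods \cite{SW}. The way we exploit two incommensurable steps is a
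simple case of a theorem of Montel \cite{Montel}, and is proved where it is
needed.

\subsection{Statement of the main result}\label{mainsec}

\begin{definition}\label{defp}
Let $\zeta$ be the Riemann zeta function, and let
\[
p(t)=\sum_{k=0}^d\frac{2^da_1\cdots a_d}{(2\pi i)^{d-k}}\,\frac{t^k}{k!}
\sum_{\substack{\nu_1+\cdots+\nu_d=d-k\\ \nu_1,\dots,\nu_d\ge 0\text{ even}}}
\ \prod_{j=1}^d\frac{-2\zeta(\nu_j)}{a_j^{\nu_j}} .
\]
For $I\subseteq[d]$ let $p_I$ be the same polynomial formed from the $|I|$
numbers $a_j$, $j\in I$, with $p_{\emptyset}=1$. Let
$q=2^{-d}\sum_{I\subseteq[d]}p_I$.
\end{definition}

Since $-2\zeta(0)=1$, these are the polynomials of
\cite[Definitions 2 and 5]{Borda}.

\begin{thm}\label{main}
Assume \eqref{hyp}, and let $(P,f)$ be either $(C,p)$ or $(S,q)$.
\begin{itemize}
\item[(i)] Uniformly in $0\le T_1<T_2$,
\[
\int_{T_1}^{T_2}\left(|tP\cap\Z^d|-f(t)\right)\dd t=O(1).
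\]
\item[(ii)] For all real $t>1$ and every $\varepsilon>0$,
\[
|tP\cap\Z^d|=f(t)+O(t^{\varepsilon}).
\]
\end{itemize}
The implied constants are ineffective. They depend only on $a_1,\dots,a_d$ and,
in (ii), on $\varepsilon$.
\end{thm}

\subsection{Conclusions}\label{concl}

\begin{enumerate}
\item Theorem \ref{main} contains Theorems 6, 7 and 8 of \cite{Borda}. By (i),
the average of the error over $[T_1,T_2]$ is $O(1/(T_2-T_1))$, where
\cite{Borda} asserts $O(1)$ for $T_2-T_1\ge 1$. The pointwise bounds of
\cite{Borda} are \eqref{borda} and $O(t^{(d-1)(1-1/\gamma_{d-1})+\varepsilon})$.
Here $\gamma_\ell$ is the least $\gamma$ such that the finite sums in Lemma
\ref{gap} are always $O(M^{\gamma+\varepsilon})$. Trivially
$\gamma_\ell\ge 1$, so (ii) implies both bounds. In fact Lemma \ref{gap} shows
that $\gamma_\ell=1$.

\item The proof needs no Fourier transform of a polytope, no multiple Fourier
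series or summation kernel, no count of lattice points near the boundary, and
no contour integral. The only Fourier expansion used is that of the second
Bernoulli polynomial. The main term is not carried through the argument either:
we show that some polynomial works, and read off its coefficients afterwards.

\item Algebraicity enters only through \eqref{schmidt}. Suppose instead that
for some $0<\kappa<1$ we have
$\inf_{m\ge 1}m^{1+\kappa}\prod_{k\ne j}\|mw_k/w_j\|>0$ for every $j$. This
condition passes to subsets of the weights, and the proofs below apply
unchanged with $\sigma>1+\kappa$ and $\theta<1-\kappa$. Choosing
$h=t^{-(d-1)/(1+\kappa)}$ in \eqref{last} gives the error
$O(t^{(d-1)\kappa/(1+\kappa)+\varepsilon})$, which is the bound of \cite{Skrig}
in this range of $\kappa$.
\end{enumerate}

\section{Proofs}\label{proofs}

\noindent\textbf{Proof of Lemma \ref{gap}:} Let $\delta_k(m)$ be $m\alpha_k$
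minus the nearest integer. Put two integers $m,m'\in[1,M]$ in the same class
if, for every $k$, the numbers $\delta_k(m)$ and $\delta_k(m')$ have the same
sign and their absolute values lie in the same interval
$(2^{-\nu-1},2^{-\nu}]$, $\nu\in\Z$. By \eqref{schmidt} we have
$1>|\delta_k(m)|\ge\Pi(m)\ge K^{-1}M^{-1-\varepsilon}$, so there are
$O(\log^{\ell}M)$ classes.

If $m'<m$ lie in the same class, then for every $k$
\[
\|(m-m')\alpha_k\|\le|\delta_k(m)-\delta_k(m')|\le|\delta_k(m)|=\|m\alpha_k\| .
\]
Therefore \eqref{schmidt} gives
\[
\frac{1}{\Pi(m)}\le\frac{1}{\Pi(m-m')}\le KM^{\varepsilon}(m-m'),
\]
and this is also true for $m'=0$. Take for $m'$ the predecessor of $m$ in its
class, or $0$ if there is none. The right hand sides telescope, so each class
contributes at most $KM^{1+\varepsilon}$. This proves the first claim. With
$\varepsilon<\sigma-1$, the second follows by summing over the blocks
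$2^{\nu-1}<m\le 2^{\nu}$. \hfill$\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{formula}:}

\noindent\textbf{(i)} We have $|e(x)-1|\ge 4\|x\|$. For each $j$, assumption
\eqref{hyp} allows us to apply Lemma \ref{gap} to the numbers $w_k/w_j$,
$k\ne j$. With $\sigma=2-\theta$ we get
\[
\sum_{m\ne 0}\frac{|m|^{\theta}}{m^2\prod_{k\ne j}|e(mw_k/w_j)-1|}<\infty ,
\]
which is obvious if $d=1$. Both claims follow, because
\[
|e(m(t+h)/w_j)-e(mt/w_j)|\le 2\pi\min(1,|m|h/w_j)\le 2\pi(|m|h/w_j)^{\theta}.
\]

\noindent\textbf{(ii)} Writing $x_+=\max(x,0)$, let
\[
A(t)=\int_0^tN(u)\dd u=\sum_{n_1,\dots,n_d\ge 1}\big(t-\langle n,w\rangle\big)_+ .
\]
We show by induction on $d$ that the continuous function $A-G$ is a polynomial
on $[0,\infty)$.

Let $d=1$, so that $N(u)=\lfloor u/w_1\rfloor$. Put $x=t/w_1$, let $\{x\}$ be
its fractional part, and let $B_2(x)=x^2-x+\frac16$. The Fourier series
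$B_2(\{x\})=\frac{1}{2\pi^2}\sum_{m\ne 0}e(mx)/m^2$ gives
\[
A(t)=w_1\int_0^x\lfloor v\rfloor\dd v
=\frac{w_1}{2}\big(B_2(x)-B_2(\{x\})\big)=\frac{w_1}{2}B_2(x)+G(t).
\]

Now let $d\ge 2$, and write $\Delta_kg(t)=g(t+w_k)-g(t)$. Let $A_k$ and $G_k$
be the functions $A$ and $G$ formed from the $d-1$ weights other than $w_k$.
These weights again satisfy \eqref{hyp}. The key observation is that
\begin{equation}\label{rec}
\Delta_kA=A_k,\qquad \Delta_kG=G_k .
\end{equation}
Indeed, replacing $t$ by $t+w_k$ in the sum for $A$ extends the range
$n_k\ge 1$ to $n_k\ge 0$, and the terms with $n_k=0$ add up to $A_k$. In $G$,
the operator $\Delta_k$ multiplies the term with indices $j,m$ by
$e(mw_k/w_j)-1$. This factor is zero if $j=k$, and otherwise it cancels the
$k$th factor of the denominator.

By \eqref{rec} and the inductive hypothesis, $\Delta_1(A-G)$ and
$\Delta_2(A-G)$ are polynomials on $[0,\infty)$. Since $\Delta_1t^{\nu+1}$ has
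degree exactly $\nu$ for every $\nu\ge 0$, there is a polynomial $R$ with
$\Delta_1R=\Delta_1(A-G)$. Then $g=A-G-R$ is continuous and has period $w_1$ on
$[0,\infty)$, so it is bounded there. As $\Delta_2g$ is a polynomial,
\[
g(mw_2)=g(0)+\sum_{\nu=0}^{m-1}\Delta_2g(\nu w_2)\qquad(m=0,1,2,\dots)
\]
is a polynomial in $m$. Being bounded, it is constant. But $w_2/w_1$ is
irrational, so the points $mw_2$ are dense modulo $w_1$. Hence $g$ is constant,
and $A-G=R+g$ is a polynomial. \hfill$\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}:} Let $L(t)=|tP\cap\Z^d|$. By
Proposition \ref{shift}, $L(t)$ is a finite sum of terms $N(t+c)$ with
constants $c\ge 0$. Let $r(t)=\sum_kb_kt^k/k!$ be the sum of the corresponding
polynomials $Q'(t+c)$. By Theorem \ref{formula} (ii), the integral of
$N(t+c)-Q'(t+c)$ over $[T,T+h]$ is $G(T+c+h)-G(T+c)$. So for every fixed
$0\le\theta<1$, Theorem \ref{formula} (i) gives
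\begin{equation}\label{holder}
\int_T^{T+h}\big(L(t)-r(t)\big)\dd t=O(h^{\theta})
\qquad\text{uniformly in } T\ge 0,\ h>0 .
\end{equation}

\noindent\textbf{(i)} By the case $\theta=0$ of \eqref{holder}, we only have to
show that $r=f$. For real $s>0$ let $F(s)=s\int_0^{\infty}L(t)e^{-st}\dd t$.
The function $H(t)=\int_0^t(L(u)-r(u))\dd u$ is bounded, so integration by
parts gives
\begin{equation}\label{laplace}
F(s)-\sum_kb_ks^{-k}=s\int_0^{\infty}\big(L(t)-r(t)\big)e^{-st}\dd t
=s^2\int_0^{\infty}H(t)e^{-st}\dd t=O(s).
\end{equation}
A lattice point which enters $tP$ at time $\lambda=\sum_jw_j|x_j|$ contributes
$e^{-s\lambda}$ to $F(s)$. Summing geometric series, we find that $F$ is
respectively
\[
F_C(s)=\prod_{j=1}^d\coth\frac{s}{2a_j},\qquad
F_S(s)=\prod_{j=1}^d\frac{1}{1-e^{-s/a_j}}
=\frac{1}{2^d}\sum_{I\subseteq[d]}\prod_{j\in I}\coth\frac{s}{2a_j}.
\]
Both have a Laurent expansion at $0$, with a pole of order $d$. Letting
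$s\to 0$ in \eqref{laplace} shows that $b_k$ is the coefficient of $s^{-k}$ in
this expansion, for every $k\ge 0$. Multiplying out Euler's series
\[
\coth\frac{s}{2a}=\frac{2a}{s}\sum_{\nu\ge 0\text{ even}}
\frac{-2\zeta(\nu)}{a^{\nu}}\left(\frac{s}{2\pi i}\right)^{\nu}
\qquad(0<|s|<2\pi a)
\]
for $a=a_1,\dots,a_d$ and comparing with Definition \ref{defp}, we obtain $r=p$
if $P=C$. Doing the same for each $I$ gives $r=2^{-d}\sum_Ip_I=q$ if $P=S$.

\medskip

\noindent\textbf{(ii)} As in \cite{Borda}, we pass from averages to values by
monotonicity. For $t>1$ and $0<h\le 1$ we have
\[
\frac1h\int_{t-h}^tL(u)\dd u\le L(t)\le\frac1h\int_t^{t+h}L(u)\dd u .
\]
The polynomial $r=f$ has degree $d$, so $f(u)=f(t)+O(ht^{d-1})$ whenever
$|u-t|\le h$. Applying \eqref{holder} to both integrals, we get
\begin{equation}\label{last}
L(t)=f(t)+O\left(ht^{d-1}+h^{\theta-1}\right).
\end{equation}
With $h=t^{1-d}$ the error is $O(t^{(d-1)(1-\theta)})$. It remains to choose
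$\theta$ so close to $1$ that $(d-1)(1-\theta)\le\varepsilon$. \hfill$\square$

\end{document}
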